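\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Sunflower-Free Sets and Three Linear Dependencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A family of sets is \emph{sunflower-free} if it has no three distinct members whose pairwise intersections all coincide. Naslund and Sawin used the slice rank to show that a sunflower-free family $\mathcal{F}$ of subsets of $\{1,2,\dots,n\}$ has at most $3(n+1)\sum_{k\leq n/3}\binom{n}{k}$ members. We give a short proof in which the only fact needed from linear algebra is that $M+1$ vectors in $\mathbb{R}^{M}$ are dependent. The proof handles sets of all sizes at once, and so it also removes the factor $n+1$:
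\[
|\mathcal{F}|\leq3\sum_{k\leq n/3}\binom{n}{k}\leq3\left(\frac{3}{2^{2/3}}\right)^{n}.
\]
The same argument recovers, without characters, their bound for sunflower-free sets in $(\mathbb{Z}/D\mathbb{Z})^{n}$.
\end{abstract}


\maketitle

\section{Introduction}

We call $k$ distinct sets a \emph{$k$-sunflower} when all of their pairwise intersections coincide. A family is \emph{$k$-sunflower-free} if it contains no such $k$ sets, and we drop the $k$ when it equals $3$. Note that three distinct sets form a sunflower precisely when no element lies in exactly two of them. Two classical conjectures limit the size of a $k$-sunflower-free family. The first fixes the size of the members, and the second fixes the ground set.

\begin{conjecture}
\label{conj:ER}(Erd\H{o}s-Rado \cite{ErdosRado}) For each $k\geq3$ there is a constant $C_{k}$ such that every $k$-sunflower-free family of $m$-element sets has at most $C_{k}^{m}$ members.
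\end{conjecture}

\begin{conjecture}
\label{conj:ES}(Erd\H{o}s-Szemer\'{e}di \cite{ErdosSzemeredi}) For each $k\geq3$ there is a constant $c<2$ such that, for all large $n$, every $k$-sunflower-free family of subsets of $\{1,2,\dots,n\}$ has at most $c^{n}$ members.
\end{conjecture}

Our subject is the case $k=3$ of Conjecture \ref{conj:ES}. Write $F_{3}(n)$ for the maximum size of a sunflower-free family of subsets of $\{1,2,\dots,n\}$, so that the \emph{sunflower-free capacity} is
\[
\mu_{3}^{S}=\limsup_{n\rightarrow\infty}F_{3}(n)^{1/n}.
\]
The inequality $\mu_{3}^{S}<2$ was first obtained by combining a reduction of Alon, Shpilka and Umans \cite{ASU} with the capset bound of Ellenberg and Gijswijt \cite{EG}, which built on the work of Croot, Lev and Pach \cite{CLP}. Naslund and Sawin \cite{NS} then used Tao's slice rank method \cite{Tao} to prove that
\begin{equation}
F_{3}(n)\leq3(n+1)\sum_{k\leq n/3}\binom{n}{k},\qquad\mu_{3}^{S}\leq\frac{3}{2^{2/3}}.\label{eq:NS}
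\end{equation}
The first of these bounds has order $n^{1/2}(3/2^{2/3})^{n}$. Ahmadi and Norouzi \cite{AN} lowered $n^{1/2}$ to $n^{1/6}$ by means of a slice rank lemma for triangular tensors. Recently Buci\'{c}, He and Lee \cite{BHL} proved Conjecture \ref{conj:ES} for every $k$, with a constant that is weaker than (\ref{eq:NS}) when $k=3$. We give a simpler proof of (\ref{eq:NS}), which also saves the whole factor $n+1$.

\begin{thm}
\label{thm:sets}Every sunflower-free family $\mathcal{F}$ of subsets of $\{1,2,\dots,n\}$ satisfies
\[
|\mathcal{F}|\leq3\sum_{k\leq n/3}\binom{n}{k}.
\]
In particular $F_{3}(n)=O\left(n^{-1/2}(3/2^{2/3})^{n}\right)$ and $\mu_{3}^{S}\leq3/2^{2/3}$.
\end{thm}

Section \ref{sec:vectors} treats the corresponding question for vectors. A set $A\subset(\mathbb{Z}/D\mathbb{Z})^{n}$ is called sunflower-free if any three distinct vectors in $A$ have a coordinate in which exactly two of them agree. By \cite[Theorem 2.6]{ASU}, a bound $|A|\leq C^{n}$ with $C$ independent of $D$ would give the case $k=3$ of Conjecture \ref{conj:ER}. Our argument also proves the second main result of \cite{NS}.

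\begin{thm}
\label{thm:vectors}(Naslund-Sawin) If $D\geq3$ and $A\subset(\mathbb{Z}/D\mathbb{Z})^{n}$ is sunflower-free, then
\[
|A|\leq c_{D}^{n},\qquad\text{where }c_{D}=\frac{3}{2^{2/3}}(D-1)^{2/3}.
\]
\end{thm}

\noindent For large $D$ this has been superseded by the bound $(6\sqrt{D})^{n}$ of \cite[Theorem 2]{BHL}.

Both theorems come from evaluating a single sum in two ways. The weights in that sum are three linear dependencies, chosen so that they share their last element and nothing else.

\begin{lem}
\label{lem:boxes}(Three dependencies) Let $X$ be a finite set, listed in some order, and let $V$ be the span of $M$ real functions on $X$. If $|X|>3M$, then there are an element $a\in X$, pairwise disjoint sets $B_{1},B_{2},B_{3}$ of elements listed before $a$, and functions $f_{j}:B_{j}\cup\{a\}\rightarrow\mathbb{R}$ with $f_{j}(a)=1$, such that
\begin{equation}
\sum_{x\in B_{j}\cup\{a\}}f_{j}(x)p(x)=0\qquad\text{for all }p\in V\text{ and }j=1,2,3.\label{eq:orth}
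\end{equation}
\end{lem}

\begin{proof}
Let $v(x)\in\mathbb{R}^{M}$ be the vector of values of the $M$ functions at $x$. Take three empty boxes $B_{1},B_{2},B_{3}$ and go down the list, putting each $x$ into one box in such a way that the vectors in every box stay linearly independent. A box holds at most $M$ elements, so we reach an element $a$ that fits in none of them. Stop there. For each $j$, the vector $v(a)$ is a linear combination of the vectors $v(x)$ with $x\in B_{j}$. This gives a relation $\sum_{x\in B_{j}\cup\{a\}}f_{j}(x)v(x)=0$ with $f_{j}(a)=1$, which is (\ref{eq:orth}).
\end{proof}

Several ingredients of our proofs are borrowed. The functions $T$ used below (the second up to sign) and the pigeonhole argument on their terms are those of Naslund and Sawin \cite{NS}, following \cite{CLP,EG,Tao}. The closest earlier argument is Petrov's proof of the capset bound \cite[Section 2]{Petrov}. He sums a polynomial against weights orthogonal to all polynomials of low degree, and finds two such weights whose supports meet in one point by comparing the first and last nonzero positions in a subspace. Buci\'{c}, He and Lee \cite[Lemma 3]{BHL} need only one weight, because they freeze one variable. For the polynomial in Section \ref{sec:sets}, however, freezing a variable would raise the degree threshold from $n/3$ to $n/2$. The idea of listing the sets by size appears in \cite{AN}.

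What we add is the greedy choice in Lemma \ref{lem:boxes}, and it shortens the proof in two ways. First, it replaces the slice rank, the lemma on the slice rank of diagonal tensors, and the grouping of monomials into slices. Second, it does not require $T$ to be diagonal, as the lemmas of \cite{Tao,Petrov,BHL} do, and so there is no need to split $\mathcal{F}$ into layers.

\begin{rem}
The polynomial $T$ of Section \ref{sec:sets} fails to be diagonal on $\mathcal{F}$ because $T(x,x,z)\neq0$ whenever $x\subset z$. This is the source of the factor $n+1$ in (\ref{eq:NS}), and the reason that $T$ is multiplied by an extra factor in \cite{AN}. In our sum the only set that can occur twice in a triple is $a$, and none of the other sets involved contains $a$.
\end{rem}

\section{\label{sec:sets}The Erd\H{o}s-Szemer\'{e}di Problem for Three Sets}

We identify a subset of $\{1,2,\dots,n\}$ with its indicator vector $x\in\{0,1\}^{n}$, and write $x^{I}=\prod_{i\in I}x_{i}$. There are $M=\sum_{k\leq n/3}\binom{n}{k}$ monomials $x^{I}$ with $|I|\leq n/3$. Let $V$ be their span.

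Suppose that $\mathcal{F}$ is sunflower-free and $|\mathcal{F}|>3M$. List its members from smallest to largest, breaking ties arbitrarily, and take $a$, $B_{j}$ and $f_{j}$ from Lemma \ref{lem:boxes}. Define
\[
T(x,y,z)=\prod_{i=1}^{n}(2-x_{i}-y_{i}-z_{i}),\qquad\Sigma=\sum_{x,y,z}f_{1}(x)f_{2}(y)f_{3}(z)T(x,y,z),
\]
where $x,y,z$ run over $B_{1}\cup\{a\}$, $B_{2}\cup\{a\}$, $B_{3}\cup\{a\}$ respectively.

Multiplied out, $T$ is a linear combination of monomials $x^{I}y^{J}z^{K}$ with $I,J,K$ pairwise disjoint. Each of these contributes to $\Sigma$ a multiple of
\[
\Big(\sum_{x}f_{1}(x)x^{I}\Big)\Big(\sum_{y}f_{2}(y)y^{J}\Big)\Big(\sum_{z}f_{3}(z)z^{K}\Big).
\]
One of $I,J,K$ has at most $n/3$ elements, so one of the three factors vanishes by (\ref{eq:orth}). Hence $\Sigma=0$.

On the other hand, $T(x,y,z)=0$ whenever some element lies in exactly two of $x,y,z$. This happens for every triple in the sum except $(a,a,a)$:
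\begin{itemize}
\item If at most one of $x,y,z$ equals $a$, then the three sets are distinct, since the $B_{j}$ are disjoint. They do not form a sunflower, so some element lies in exactly two of them.
\item If exactly two of them equal $a$, then the third is a set $b\neq a$ with $|b|\leq|a|$. So $a\setminus b$ is nonempty, and its elements lie in exactly two of them.
\end{itemize}
Hence $\Sigma=T(a,a,a)=\prod_{i=1}^{n}(2-3a_{i})\neq0$. This contradiction proves that $|\mathcal{F}|\leq3M$.

\subsection{The Sunflower-Free Capacity}

The remaining assertions of Theorem \ref{thm:sets} are standard estimates for $M$. We have
\[
M\leq\sum_{k=0}^{n}\binom{n}{k}2^{n/3-k}=2^{n/3}\left(\frac{3}{2}\right)^{n}=\left(\frac{3}{2^{2/3}}\right)^{n},
\]
and so $\mu_{3}^{S}\leq3/2^{2/3}$. Moreover $\binom{n}{k-1}\leq\frac{1}{2}\binom{n}{k}$ for $1\leq k\leq n/3$, so $M\leq2\binom{n}{\lfloor n/3\rfloor}$. By Stirling's formula this is $O\left(n^{-1/2}(3/2^{2/3})^{n}\right)$.

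\section{\label{sec:vectors}The Sunflower Problem in $(\mathbb{Z}/D\mathbb{Z})^{n}$}

Let $A\subset(\mathbb{Z}/D\mathbb{Z})^{n}$ be sunflower-free. If exactly two of three vectors are equal, then exactly two of them agree in any coordinate where the third differs. Therefore
\begin{equation}
\text{any }x,y,z\in A\text{, not all equal, have a coordinate in which exactly two agree.}\label{eq:two}
\end{equation}

Write $[P]$ for $1$ if the statement $P$ holds, and for $0$ otherwise. Let $V$ be the span of the functions $\prod_{i\in I}[x_{i}=s_{i}]$, where $|I|\leq2n/3$ and every $s_{i}$ is a nonzero residue. Their number is
\[
M=\sum_{k\leq2n/3}\binom{n}{k}(D-1)^{k}.
\]
Since $[x_{i}=0]=1-\sum_{s\neq0}[x_{i}=s]$, the space $V$ contains every function that depends on at most $2n/3$ coordinates.

Suppose that $|A|>3M$. List $A$ in any order, apply Lemma \ref{lem:boxes}, and form the sum $\Sigma$ as in Section \ref{sec:sets}, now with
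\[
T(x,y,z)=\prod_{i=1}^{n}\big(1-[x_{i}=y_{i}]-[y_{i}=z_{i}]-[z_{i}=x_{i}]\big).
\]
When this product is multiplied out, each term has the form
\[
\pm\prod_{i\in I}[x_{i}=y_{i}]\prod_{i\in J}[y_{i}=z_{i}]\prod_{i\in K}[z_{i}=x_{i}]
\]
with $I,J,K$ pairwise disjoint. Such a term involves $|I|+|K|$ coordinates of $x$, $|I|+|J|$ coordinates of $y$, and $|J|+|K|$ coordinates of $z$. One of these three numbers is at most $2n/3$, and summing over the corresponding variable first gives zero by (\ref{eq:orth}). Hence $\Sigma=0$.

On the other hand, the $i$-th factor of $T$ vanishes when exactly two of $x_{i},y_{i},z_{i}$ agree. By (\ref{eq:two}), only triples with $x=y=z$ contribute to $\Sigma$. The $B_{j}$ are disjoint, so the only such triple is $(a,a,a)$, and $\Sigma=(-2)^{n}\neq0$. This contradiction shows that $|A|\leq3M$.

We finish as in \cite{NS}. Put $t=(D-1)/2$, which is at least $1$. Then
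\[
M\leq\sum_{k=0}^{n}\binom{n}{k}(D-1)^{k}t^{2n/3-k}=t^{2n/3}3^{n}=c_{D}^{n},
\]
so $|A|\leq3c_{D}^{n}$. For each $m\geq1$ the product $A^{m}\subset(\mathbb{Z}/D\mathbb{Z})^{nm}$ is also sunflower-free, as we see by applying (\ref{eq:two}) to a block in which three given vectors are not all equal. Thus $|A|^{m}\leq3c_{D}^{nm}$ for every $m$. Taking $m$-th roots and letting $m$ grow proves Theorem \ref{thm:vectors}.

\begin{thebibliography}{10}

\bibitem{AN}
Omran Ahmadi and Hassan Norouzi.
\newblock A polynomial improvement of Naslund--Sawin bound for sunflower-free families using triangular tensors.
\newblock 2026. arXiv:2606.30593.

\bibitem{ASU}
Noga Alon, Amir Shpilka, and Christopher Umans.
\newblock On sunflowers and matrix multiplication.
\newblock {\em Comput. Complexity}, 22(2):219--243, 2013.

\bibitem{BHL}
Matija Buci\'{c}, Fankang He, and Hyunwoo Lee.
\newblock Proof of the Erd\H{o}s-Szemer\'{e}di sunflower conjecture.
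\newblock 2026. arXiv:2610.26686.

\bibitem{CLP}
Ernie Croot, Vsevolod Lev, and P\'{e}ter P\'{a}l Pach.
\newblock Progression-free sets in $\mathbb{Z}_{4}^{n}$ are exponentially small.
\newblock {\em Ann. of Math. (2)}, 185(1):331--337, 2017.

\bibitem{EG}
Jordan Ellenberg and Dion Gijswijt.
\newblock On large subsets of $\mathbb{F}_{q}^{n}$ with no three-term arithmetic progression.
\newblock {\em Ann. of Math. (2)}, 185(1):339--343, 2017.

\bibitem{ErdosRado}
P.~Erd\H{o}s and R.~Rado.
\newblock Intersection theorems for systems of sets.
\newblock {\em J. London Math. Soc.}, 35:85--90, 1960.

\bibitem{ErdosSzemeredi}
P.~Erd\H{o}s and E.~Szemer\'{e}di.
\newblock Combinatorial properties of systems of sets.
\newblock {\em J. Combinatorial Theory Ser. A}, 24(3):308--313, 1978.

\bibitem{NS}
Eric Naslund and William F. Sawin.
\newblock Upper bounds for sunflower-free sets.
\newblock {\em Forum Math. Sigma}, 5:e15, 2017. arXiv:1606.09575.

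\bibitem{Petrov}
Fedor Petrov.
\newblock Combinatorial results implied by many zero divisors in a group ring.
\newblock 2016. arXiv:1606.03256.

\bibitem{Tao}
Terence Tao.
\newblock A symmetric formulation of the Croot-Lev-Pach-Ellenberg-Gijswijt capset bound.
\newblock {\em What's new} (blog), 18 May 2016.

\end{thebibliography}

\end{document}
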